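\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Connecting Three Color Classes without Crossings\\ is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a colored set of points in general position in the plane, the partition spanning forest problem asks whether each color class can be connected by a straight-line spanning tree so that no two edges cross.

Tokunaga [IPL 1996] showed that for two colors the answer can be read off the convex hull. The problem is known to be NP-complete when the number of colors grows linearly with the number of points, but its complexity was open for every fixed number of colors beyond two. We prove that it is NP-complete for three colors, and that it stays so if the trees have to be paths. This also settles, for every fixed number of hyperedges beyond two, a question of Castermans et al.\ [JGAA 2019] on plane supports of hypergraphs. For spanning cycles we obtain NP-completeness already with two colors.
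\end{abstract}

\section{Introduction}

Every finite set of points in the plane has a straight-line spanning tree without crossings. Suppose now that the points are colored and that each color class needs a tree of its own. Can the trees still be chosen so that no two edges cross? The question arises in set visualization, where the elements of several categories have fixed positions on a map and each category is to be displayed as a connected shape~\cite{CGMNY,EHKP}.

For two colors there is a complete answer. Tokunaga~\cite{Tok} proved that if the points are in general position and their convex hull has $\tau$ bichromatic edges, then the minimum number of crossings between a plane red and a plane blue spanning tree is $\max\{0,\tau/2-1\}$. Bereg, Jiang, Yang and Zhu~\cite{BJYZ} construct such trees in $O(n\log n)$ time. At the other extreme, Kindermann, Klemz, Rutter, Schnider and Schulz~\cite{KKRSS} introduced the general problem as \emph{partition spanning forest} and proved it NP-complete for color classes of at most five points.

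Their reduction takes fresh colors for every gadget, and this is what keeps the edges local. With a constant number of colors, a constant fraction of all pairs of points are potential edges, and in general position none of these edges is blocked by a point. The complexity remained open for every fixed number $k\ge 3$ of colors. The same gap appears in the work of Castermans, van Garderen, Meulemans, N\"ollenburg and Yuan~\cite{CGMNY} on hypergraphs whose vertices are points. A \emph{support} of a hypergraph is a graph in which every hyperedge induces a connected subgraph. They note that the existence of a plane support tree can be decided efficiently for two hyperedges, and they leave the case of more hyperedges open. We show that tractability ends at two.

\begin{theorem}\label{thm:trees}
For every fixed $k\ge 3$, it is NP-complete to decide whether a $k$-colored set of $n$ points in general position has spanning trees of its color classes in which no two edges cross. Hardness holds for integer coordinates of absolute value $n^{O(1)}$, and under the promise that the trees, if they exist, can be chosen as paths. The problem cannot be solved in time $2^{o(\sqrt n)}$ unless the Exponential Time Hypothesis fails.
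\end{theorem}

\begin{corollary}\label{cor:supports}
For every fixed $k\ge 3$, it is NP-complete to decide whether a hypergraph with $k$ hyperedges on a point set in general position has a plane straight-line support. The same holds for plane support trees.
\end{corollary}

By the promise, Theorem~\ref{thm:trees} also covers spanning paths, and trees with any degree bound of at least two. For spanning cycles the threshold is one color lower. A single class of at least three points in general position always spans a simple polygon, so the next result is also best possible in the number of colors.

\begin{theorem}\label{thm:cycles}
For every fixed $k\ge 2$, it is NP-complete to decide whether the color classes of a $k$-colored set of $n$ points in general position are the vertex sets of simple polygons with pairwise disjoint boundaries. Hardness holds for integer coordinates of absolute value $n^{O(1)}$.
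\end{theorem}

\smallskip
\noindent\textbf{Proof Techniques.}\quad
We start from the problem of finding a crossing-free spanning tree in a given geometric graph, which we call the \emph{host}. Section~\ref{sec:host} provides hard hosts in the form we need. The task is then to restrict a red tree, which may use any segment between red points, to the edges of the host.

In Section~\ref{sec:rooms} we surround each host vertex by a small square \emph{room}, whose \emph{walls} are interrupted only at finitely many points. Red points are placed inside the rooms so that a red segment which changes rooms without crossing a wall has to follow a host edge. At this stage the walls are only imagined. The points that will enforce them must be connected as well, and Section~\ref{sec:nested} arranges for this. Every crossing-free spanning tree of the host can be thickened to three nested polygons, whose boundaries pass through all red, all green and all blue points, respectively.

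Section~\ref{sec:enforce} enforces the walls. For trees, four points on the convex hull force a green path to separate the red tree from the blue tree. This path has to pass between any red point and any blue point, so a very close red--blue pair dictates a green edge, however far from the hull it lies. For cycles, the interior of the red polygon contains no green point, and we place green points on the walls so that no empty red triangle can cross them.

\smallskip
\noindent\textbf{Related Work.}\quad
Kano, Merino and Urrutia~\cite{KMU} showed that $k$ color classes always have spanning trees with $O(kn)$ crossings, and Lea\~nos et al.~\cite{LMSU} gave a lower bound of the same order. If collinear points are allowed, then finding two disjoint monochromatic spanning paths is NP-complete~\cite{BJYZ}; see also~\cite{RS}. If the connections may be arbitrary curves, a solution always exists, and the research has focused on its length~\cite{BFKPSW,DFWZ,EHKP}. Routing colors along nested boundaries of a thickened tree is familiar from that setting~\cite{EHKP}.

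Finding a crossing-free spanning tree in a given drawing is NP-complete, by Kratochv\'il, Lubiw and Ne\v{s}et\v{r}il~\cite{KLN} for topological graphs and by Jansen and Woeginger~\cite{JW} for geometric graphs; see also~\cite{KSSW}. Fulek et al.~\cite{FKMU} gave sufficient conditions for a point set to span a polygon that excludes a second point set. Fekete~\cite{Fek} proved that it is NP-complete to decide whether a set of grid points spans a polygon that avoids all other grid points. Our proof of Theorem~\ref{thm:cycles} passes through an exclusion problem of this kind, but it has to work in general position and to connect the excluded points too.

\section{Preliminaries}\label{sec:prelims}

\noindent\textbf{Geometric Graphs.}
A point set is in \emph{general position} if no three of its points are collinear. Segments are closed and may degenerate to a point. Two non-degenerate segments \emph{cross} if they have exactly one common point and it is an endpoint of neither. A \emph{geometric graph} has points as vertices and segments as edges. It is \emph{plane} if no two edges cross and no vertex lies on an edge that is not incident to it. In a plane graph, edges without a common endpoint are disjoint.

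\begin{mdframed}
\textsc{$k$-Colored Spanning Trees}\\
\emph{Instance:} A set $P$ of points with rational coordinates in general position, partitioned into $k$ color classes.\\
\emph{Task:} Decide whether there is a plane graph on $P$ whose connected components are spanning trees of the color classes.
\end{mdframed}

\textsc{$k$-Colored Spanning Cycles} is defined with cycles in place of trees. In both problems we call such a plane graph a \emph{solution}. A solution can be verified in polynomial time, so both problems are in NP.

\medskip
\noindent\textbf{Planar Formulas.}
An instance of \textsc{Planar Monotone 3-SAT} is a CNF formula in which every clause has at most three literals, either all positive or all negative, together with a crossing-free drawing of the following kind. The variables are disjoint intervals on the horizontal axis. Positive clauses are horizontal segments above the axis, and negative clauses are horizontal segments below it. Each clause is joined to each of its variables by a vertical \emph{leg}. Throughout, $N$ is the number of variables plus the number of clauses.

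\begin{fact}[\cite{Lic,KR,dBK}]\label{fact:sat}
\textsc{Planar Monotone 3-SAT} is NP-complete. The reduction turns a 3-CNF formula with $m$ clauses into an instance with $N=O(m^2)$.
\end{fact}

\noindent\textbf{Precision and Perturbations.}
A rational number is \emph{short} if its numerator and denominator are bounded in absolute value by a fixed polynomial in $N$. A point is short if its coordinates are. A constant number of arithmetic operations on short numbers gives a short number, and a positive short number is at least $N^{-O(1)}$. The polynomial may grow from one stage of our construction to the next, but there are only constantly many stages.

The following standard lemma lets us work with degenerate configurations and move to general position afterwards.

\begin{lemma}\label{lem:perturb}
Let $S$ be a set of $N^{O(1)}$ short points. One can compute in polynomial time a short number $\eta(S)>0$ with the following properties, where a \emph{copy} of $p\in S$ is any point at distance less than $\eta(S)$ from $p$.
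\begin{enumerate}
\item[(a)] Copies of three non-collinear points of $S$ have the same orientation as these points.
\item[(b)] If $A,B\subseteq S$ have disjoint convex hulls, then so do any set of copies of points of $A$ and any set of copies of points of $B$.
\item[(c)] Given a short $\varepsilon>0$, one can compute in polynomial time one copy of each $p\in S$, at distance less than $\varepsilon$ from $p$, such that the copies are in general position, no two lie on a line of slope $\pm1$, and their coordinates have a common denominator $N^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orientation determinant of three non-collinear points of $S$ is a non-zero short number. Moving the points by less than $\eta\le 1$ changes it by at most $N^{O(1)}\eta$. This gives (a).

The distance between two disjoint, possibly degenerate, convex polygons is attained between a vertex of one and a vertex or side of the other. For the hulls in (b) it is therefore at least the smallest positive distance $d$ between a point of $S$ and a segment with endpoints in $S$. As $d^2$ is short, we can take $\eta(S)<d/2$, which gives (b).

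For (c), let $M=|S|^2+2|S|+1$. Choose an integer $K=N^{O(1)}$ such that every open disk of radius $\min\{\varepsilon,\eta(S)\}$ contains an $M\times M$ block of the grid $\frac1K\mathbb Z^2$. Pick the copies one at a time from these blocks. Each has to avoid fewer than $M$ lines, and a line contains at most $M$ of the $M^2$ points of a block. So a choice is always available.
\end{proof}

We call the set obtained in (c) an \emph{$\varepsilon$-perturbation} of $S$. By (a), passing to copies preserves crossings of segments and containment in the interior of a triangle. By (b), it preserves disjointness of segments, and distinct points of $S$ are at distance at least $2\eta(S)$. In particular, a perturbation keeps plane graphs plane and keeps the vertices of the convex hull on the convex hull.

\section{Host Graphs}\label{sec:host}

We first pass from a formula to a geometric graph. The hardness of finding a plane spanning tree is known~\cite{JW}. We include a short proof because we need a graph of linear size with the following additional properties.

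\begin{definition}
A \emph{host} is a geometric graph $\Gamma=(V,E)$ with short vertices such that
\begin{enumerate}
\item[(H1)] $V$ is in general position, and no two vertices lie on a line of slope $\pm1$;
\item[(H2)] there is a unique leftmost vertex $z$, it is incident to a single edge $e_0=zv_0$, and the slope of $e_0$ lies in $(-1,1)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:host}
Given an instance of \textsc{Planar Monotone 3-SAT}, one can compute in polynomial time a host with $O(N)$ vertices and edges that has a plane spanning tree if and only if the formula is satisfiable.
\end{lemma}

\begin{proof}
Let the variables $x_1,x_2,\dots$ be drawn from left to right as intervals $[a_i,b_i]$. After adjusting the spacing we may assume that all coordinates are integers of absolute value $O(N)$, that the legs of $x_i$ end at distinct points of $[a_i+2,b_i-1]$, and that all clauses are at distance at least $2$ from the axis. Put
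\[
p_i=(a_i,0),\qquad f_i=(a_i+1,0),\qquad q_i^{\pm}=(b_i,\pm1),\qquad z=(a_1-1,0).
\]
The graph consists of the edge $zp_1$ and the following parts.
\begin{itemize}
\item The \emph{block} of $x_i$ is the path along the axis from $f_i$ through the ends of the legs of $x_i$ to $(b_i,0)$, together with the edges from $(b_i,0)$ to $q_i^+$ and $q_i^-$.
\item The upper and lower \emph{selectors} of $x_i$ are $p_iq_i^+$ and $p_iq_i^-$.
\item For $i\ge2$, the upper and lower \emph{connectors} of $x_i$ are $q_{i-1}^+f_i$ and $q_{i-1}^-f_i$.
\item Every leg is an edge. The outer ends of the legs of a clause are joined by a horizontal \emph{clause path}.
\end{itemize}
No vertex lies on an edge that is not incident to it. The upper selector of $x_i$ crosses the upper connector and the upper legs of $x_i$. The same holds below the axis, and there are no other crossings.

Given a satisfying assignment, take $zp_1$, all blocks and all clause paths. For a true variable add its lower selector and upper connector. For a false variable add its upper selector and lower connector. For each clause add one leg to a variable that satisfies it. The result is a plane spanning tree.

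Conversely, let $T$ be a plane spanning tree. Only selectors leave the sets $\{z,p_1\}$ and $\{p_i\}$ for $i\ge 2$, so $T$ contains a selector of every variable. Set $x_i$ to false if and only if $T$ contains its upper selector. Every clause has a leg in $T$, say to $x_i$. If the clause is positive, then the upper selector of $x_i$ is missing from $T$, and $x_i$ is true. If the clause is negative, then the lower selector is missing, so the upper one is present and $x_i$ is false. Hence the formula is satisfied.

Finally, we take a $\frac14$-perturbation of the vertex set. It does not change which pairs of edges cross, and the resulting graph satisfies (H1) and (H2).
\end{proof}

From now on, $\Gamma=(V,E)$ is the host given by Lemma~\ref{lem:host}.

\section{Rooms and Walls}\label{sec:rooms}

In this section we design obstacles that restrict long segments to the edges of $\Gamma$. We also fix the approximate positions of all points of our instances.

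Choose a short $\rho>0$ such that the axis-parallel squares of side $4\rho$ centered at the vertices are pairwise disjoint, each of them meets only edges incident to its center, and all but the square of $z$ lie strictly to the right of $z$. This is possible by (H1) and (H2).

\begin{definition}
The \emph{room} of a vertex $v\ne z$ is the square $Q(v)=v+[-\rho,\rho]^2$. The point where an edge incident to $v$ meets the boundary of $Q(v)$ is the \emph{door} of that edge at $v$. The \emph{posts} of $v$ are its doors and the four corners of $Q(v)$. The posts cut the boundary of $Q(v)$ into segments, the \emph{walls} of $v$. The vertex $z$ has the room $Q(z)=\{z\}$, the single post $z$, and no walls.
\end{definition}

By (H1), the doors are pairwise distinct and none of them is a corner. In the relative interior of each wall $W$ we choose a short point $m_W$, its \emph{marker}, that lies on no line through two posts other than the line containing $W$. There are $N^{O(1)}$ such lines and each meets $W$ at most once, so one of $N^{O(1)}$ equally spaced candidates will do.

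Let $0<\delta<1/2$. For $j\in\{1,2,3\}$ and a point $p$ of a room $Q(v)$ with $v\neq z$, put
\[
h_j(p)=v+\bigl(1+(j-2)\delta\bigr)(p-v),\qquad Q_j(v)=h_j(Q(v)).
\]
Thus $Q_2(v)$ is the room, $Q_1(v)$ is slightly smaller, and $Q_3(v)$ is slightly larger. The \emph{probe} of a wall $W$ is the segment from $h_1(m_W)$ to $h_3(m_W)$.

\begin{proposition}\label{prop:delta}
One can compute a short $\delta\in(0,1/2)$ in polynomial time such that the following hold.
\begin{enumerate}
\item[(D1)] If a segment whose endpoints are posts meets the probe of a wall $W$, then it contains $W$.
\item[(D2)] Let $p$ be a post or a marker of a vertex $v\ne z$. If a line through two distinct posts contains $h_1(p)$, then it contains $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
A segment between posts that contains $m_W$ lies on the line of $W$, by the choice of $m_W$. It then contains $W$, because no post lies in the relative interior of $W$. Every other segment between posts is at distance at least $N^{-O(1)}$ from $m_W$, whereas the probe stays within distance $2\rho\delta$ of $m_W$. So (D1) holds for all $\delta$ below some positive short number.

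A line that misses $v$ meets the line through $v$ and $p$ at most once. Each choice of such a line and of $p$ in (D2) therefore excludes at most one value of $\delta$, and this value is short. We take $\delta$ smaller than all positive excluded values.
\end{proof}

We refer to the indices $1,2,3$ as \emph{red}, \emph{green} and \emph{blue}. For $j\in\{1,3\}$, the \emph{anchors} of color $j$ of a vertex $v\neq z$ are the points $h_j(p)$, where $p$ is a post or a marker of $v$. Its green anchors are its posts. The point $z$ is the only anchor of the vertex $z$, and it has all three colors.

\begin{lemma}\label{lem:sight}
Let $a$ and $b$ be red anchors of distinct vertices $u$ and $v$. If the segment $ab$ crosses no wall, then $uv\in E$, and $ab$ contains the part of $uv$ that lies outside $Q(u)\cup Q(v)$.
\end{lemma}

\begin{proof}
If $u=z$, let $c_u=z=a$. Otherwise $a$ lies in the interior of $Q(u)$ and $b$ lies outside $Q(u)$. Then $ab$ meets the boundary of $Q(u)$ in a single point $c_u\notin\{a,b\}$, which is a post because $ab$ crosses no wall. Define the post $c_v$ in the same way. Rooms are disjoint, so $c_u\neq c_v$.

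The line $L$ through $c_u$ and $c_v$ contains $a$ and $b$. It therefore contains $u$ and $v$: for $z$ this is trivial, and for other vertices it is (D2). By symmetry assume $u\ne z$. By (H1), the slope of $L$ is not $\pm1$, so $c_u$ is not a corner of $Q(u)$. Hence $c_u$ is the door of an edge $uu'$, and this edge lies on $L$. General position gives $u'=v$.

Finally, $L\cap Q(u)$ and $L\cap Q(v)$ are disjoint intervals of $L$. The first contains $u$ and $a$, and the second contains $v$ and $b$. The part of $uv$ outside the two rooms is the gap between these intervals, and $ab$ contains this gap.
\end{proof}

Let $\eta$ be the number that Lemma~\ref{lem:perturb} provides for the set of all anchors. A point $p$ is \emph{anchored} if it has been assigned an anchor $\bar p$ at distance less than $\eta$. Several points may share an anchor. A geometric graph on anchored points \emph{respects the walls} if there is no edge $pq$ for which $\bar p\bar q$ crosses a wall. The next lemma is the common core of our two reductions.

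\begin{lemma}\label{lem:confine}
Let $H$ be a connected plane graph on anchored points, whose anchors are red and include an anchor of every vertex of $\Gamma$. If $H$ respects the walls, then $\Gamma$ has a plane spanning tree.
\end{lemma}

\begin{proof}
Let $F$ consist of the pairs $uv$ of distinct vertices for which $H$ has an edge $pq$ such that $\bar p$ is an anchor of $u$ and $\bar q$ is an anchor of $v$. Then $F\subseteq E$ by Lemma~\ref{lem:sight}, and $(V,F)$ is connected because $H$ is.

Suppose that two edges of $F$ cross. They have no common endpoint, and a room meets only edges incident to its center. So the crossing point lies in no room. Let $pq$ and $rs$ be edges of $H$ that give rise to the two edges. By Lemma~\ref{lem:sight}, the segments $\bar p\bar q$ and $\bar r\bar s$ cross in the same point. By Lemma~\ref{lem:perturb}(a), $pq$ and $rs$ cross, a contradiction. Hence $(V,F)$ is plane, and so is each of its spanning trees.
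\end{proof}

\section{Nested Polygons}\label{sec:nested}

We now replace the anchors by three point sets $C_1,C_2,C_3$, opening a narrow gap at every door. The same three sets have to serve every plane spanning tree of $\Gamma$.

Write the points of the plane as $z+\alpha(v_0-z)+\beta(0,1)$. The squares of side $4\rho$ around the vertices other than $z$ lie strictly to the right of $z$. So there are short $\alpha_0,\beta_0>0$ with $\alpha\ge\alpha_0$ and $|\beta|\le\beta_0$ on all of them. Fix a short $w>0$ with
\begin{equation}\label{eq:w}
3w+9w^2\,\|v_0-z\|<\eta/3\qquad\text{and}\qquad 6w\beta_0<\alpha_0 .
\end{equation}

For $e\in E$ let $\nu_e=(0,1)$ if the slope of $e$ lies in $(-1,1)$, and $\nu_e=(1,0)$ otherwise. The doors of $e$ lie on sides parallel to $\nu_e$. If $d$ is the door of $e$ at $v\ne z$, put $d_j(v,e)=h_j(d)$. At $z$ we put
\[
d_j(z,e_0)=z-j^2w^2(v_0-z).
\]

\begin{definition}
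For $j\in\{1,2,3\}$, the set $C_j$ consists of
\begin{itemize}
\item the corners of $Q_j(v)$ for every $v\ne z$;
\item the two points $d_j(v,e)\pm jw\,\nu_e$ for every edge $e$ and each endpoint $v$ of $e$;
\item if $j\neq 2$, the point $h_j(m_W)$ for every wall $W$.
\end{itemize}
The points $d_j(z,e_0)\pm jw\,(0,1)$ are the \emph{terminals} of $C_j$.
\end{definition}

To each point of $C_j$ we assign the anchor of color $j$ obtained by setting $w=0$. By~\eqref{eq:w}, every point is at distance less than $\eta/3$ from its anchor. Distinct anchors are at distance at least $2\eta$, and the corners of $Q_j(v)$ are anchors. This has the following consequence.

\begin{observation}\label{obs:gaps}
Fix $v\ne z$ and $j$. The segments $d_j(v,e)+[-3w,3w]\,\nu_e$, for the edges $e$ incident to $v$, are pairwise disjoint and lie in the relative interiors of sides of $Q_j(v)$. The only points of $C_j$ on the segment of $e$ are $d_j(v,e)\pm jw\,\nu_e$.
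\end{observation}

In particular, each wall $W$ contains exactly two points of $C_2$, one anchored at each end of $W$. We call the segment between them the \emph{panel} of $W$.

\begin{lemma}\label{lem:nested}
If $\Gamma$ has a plane spanning tree, then $C_1$, $C_2$ and $C_3$ have spanning cycles whose union is plane, with the following properties. Every panel is an edge of the green cycle. In each cycle the two terminals are adjacent, and the other edge at each terminal leaves it in direction $v_0-z$ and ends at a point with an anchor other than $z$.
\end{lemma}

\begin{proof}
Let $T$ be a plane spanning tree. It contains $e_0$. For an edge $e=uv$, let the \emph{corridor} $K_j(e)$ be the parallelogram with corners $d_j(u,e)\pm jw\,\nu_e$ and $d_j(v,e)\pm jw\,\nu_e$. Define
\[
U_j=\bigcup_{v\ne z}Q_j(v)\ \cup\ \bigcup_{e\in E(T)}K_j(e).
\]

We first show that $U_j$ is a simple polygon. If $v\neq z$ is an endpoint of $e$, then the line through $d_j(v,e)$ with direction $\nu_e$ separates $K_j(e)$ from $Q_j(v)$. These two pieces meet exactly in the \emph{seam} $d_j(v,e)+[-jw,jw]\,\nu_e$.

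All other pairs of pieces are disjoint. For two squares this follows from the choice of $\rho$. For a corridor $K_j(e)$, the anchors of its corners are the ends of the segment $e^{(j)}$ obtained from $e$ by removing the interiors of the squares $Q_j(\cdot)$ at its endpoints other than $z$. This segment is disjoint from $Q_j(v)$ if $v$ is not an endpoint of $e$. It is also disjoint from $f^{(j)}$ for every other edge $f$ of $T$, because $T$ is plane and a common endpoint of $e$ and $f$, which cannot be $z$, has been removed. Lemma~\ref{lem:perturb}(b) transfers both statements to the corridors.

So $U_j$ is glued from convex polygons along disjoint seams in the pattern of a tree, and it is a simple polygon. Its boundary is the union of the boundaries of the pieces without the relative interiors of the seams. Every corner of $U_j$ belongs to $C_j$, and by Observation~\ref{obs:gaps} every point of $C_j$ lies on the boundary. Subdividing the boundary at these points gives a plane spanning cycle of $C_j$. No panel meets the relative interior of a seam, so all panels are edges of the green cycle. The edges at the terminals are three sides of $K_j(e_0)$, and they are as claimed.

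It remains to show that the cycles are disjoint. We prove that $U_j$ lies in the interior of $U_{j+1}$ for $j\in\{1,2\}$. This is clear for the squares. A point of a corridor $K_j(e)$ with $e=uv$ has the form $x+t\nu_e$, where $|t|\le jw$ and $x$ lies between $d_j(u,e)$ and $d_j(v,e)$. There are two cases.

If $x$ also lies between $d_{j+1}(u,e)$ and $d_{j+1}(v,e)$, note that $x\neq d_{j+1}(z,e_0)$, since the latter point is further left than $d_j(z,e_0)$. So $x+t\nu_e$ lies in the interior of $K_{j+1}(e)$ or in the relative interior of one of its seams. Either way it is interior to $U_{j+1}$.

Otherwise, $x=(1-\lambda)u+\lambda\, d_{j+1}(u,e)$ with $0\le\lambda<1$ for an endpoint $u\ne z$ of $e$. By Observation~\ref{obs:gaps}, the point $d_{j+1}(u,e)+t\nu_e$ lies in $Q_{j+1}(u)$. The observation also shows that this square has side length greater than $6w$, so $u+t\nu_e$ lies in its interior. The point $x+t\nu_e$ is a convex combination of the two with positive weight on the latter, and is therefore interior to $Q_{j+1}(u)$.
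\end{proof}

\section{Enforcing the Walls}\label{sec:enforce}

Lemma~\ref{lem:nested} turns a plane spanning tree of $\Gamma$ into a solution. For the converse we want to apply Lemma~\ref{lem:confine}, so we have to extract from an arbitrary solution a red graph that respects the walls. We do this separately for trees and for cycles.

\subsection{Three Trees}

We first cut the three cycles open. Replace the terminals of $C_j$ by
\[
t_j^{\pm}=z+j^2w^2(v_0-z)\pm jw\,(0,1),
\]
which keep the anchor $z$, and let $S$ be the resulting three-colored set. Let $P_{\mathrm{tree}}$ be an $\eta/3$-perturbation of $S$. We keep the names and anchors of the points. By~\eqref{eq:w}, each point is at distance less than $2\eta/3$ from its anchor, so the points of $P_{\mathrm{tree}}$ are anchored. A vertex of degree $d$ contributes $O(d+1)$ points, and hence $|P_{\mathrm{tree}}|=O(N)$.

\begin{proposition}\label{prop:hull}
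The points $t_2^-,t_1^+,t_2^+,t_3^+$ are vertices of the convex hull of $P_{\mathrm{tree}}$, and they occur on it in this cyclic order, up to reversal.
\end{proposition}

\begin{proof}
Consider $S$ in the coordinates $(\alpha,\beta)$ of Section~\ref{sec:nested}. The terminals are the points $(b^2,b)$ with $b\in\{\pm w,\pm2w,\pm3w\}$. For each such $b$, the affine function $\alpha-2b\beta+b^2$ vanishes at $(b^2,b)$. It equals $(\beta-b)^2>0$ at the other terminals, and it is at least $\alpha_0-6w\beta_0>0$ at all remaining points. So every terminal is a vertex of the convex hull of $S$. Since $-2w<w<2w<3w$, the chords $t_2^-t_2^+$ and $t_1^+t_3^+$ of the parabola $\alpha=\beta^2$ cross. Both facts survive the perturbation, and together they give the claim.
\end{proof}

The colors of these four points are green, red, green, blue. This is what makes a green path separate the other two colors.

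\begin{lemma}\label{lem:trees}
If $\Gamma$ has a plane spanning tree, then $P_{\mathrm{tree}}$ has a solution consisting of three paths. If $P_{\mathrm{tree}}$ has a solution consisting of three trees, then $\Gamma$ has a plane spanning tree.
\end{lemma}

\begin{proof}
For the first statement, take the cycles of Lemma~\ref{lem:nested} and delete from each the edge between its terminals. Each terminal of $S$ arises from the old one by a move of less than $2\eta/3$ in direction $v_0-z$. The remaining edge at that terminal has this direction, and it is longer than $4\eta/3$ because its ends have distinct anchors. The move therefore only shortens the edge. We obtain three spanning paths of the color classes of $S$ whose union is plane, and it stays plane under the perturbation.

For the second statement, consider any solution, and let $\pi$ be the path in the green tree from $t_2^-$ to $t_2^+$. Fix a wall $W$. Let $r$ be the red point with anchor $h_1(m_W)$ and $b$ the blue point with anchor $h_3(m_W)$. Follow the red tree from $t_1^+$ to $r$, then the segment $rb$, and then the blue tree from $b$ to $t_3^+$. This curve and $\pi$ lie in the convex hull of $P_{\mathrm{tree}}$, and by Proposition~\ref{prop:hull} their endpoints alternate on its boundary. Hence they meet. As $\pi$ is disjoint from the red and the blue tree, some green edge $gg'$ meets $rb$.

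By Lemma~\ref{lem:perturb}(b), the segment $\bar g\bar g'$ meets $\bar r\bar b$, which is the probe of $W$. Green anchors are posts, so $\bar g\bar g'$ contains $W$ by (D1).

Now suppose that the red tree has an edge $pq$ such that $\bar p\bar q$ crosses $W$. Then $\bar p\bar q$ crosses $\bar g\bar g'$, and by Lemma~\ref{lem:perturb}(a) the edges $pq$ and $gg'$ cross. This is impossible in a solution. Since $W$ was arbitrary, the red tree respects the walls, and Lemma~\ref{lem:confine} applies to it.
\end{proof}

\subsection{Two Cycles}

For cycles we drop the blue points and keep the original terminals. Let $P_0$ be an $\eta/3$-perturbation of $C_1\cup C_2$. Its points are anchored as before. For a wall $W$, let $W^*$ be its panel after the perturbation.

For every wall $W$ and every triangle $\Delta$ on three red points of $P_0$ whose interior meets $W^*$, we add the midpoint of the segment $W^*\cap\Delta$ as a new green point. It lies in the interior of $\Delta$ and in the relative interior of $W^*$, and it is not in $P_0$ because $P_0$ is in general position. This gives a set $P_1$ of $O(N^4)$ short points. Let $P_{\mathrm{cycle}}$ be a $1$-perturbation of $P_1$.

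\begin{lemma}\label{lem:cycles}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ has a plane spanning tree.
\item[(ii)] $P_{\mathrm{cycle}}$ has a solution consisting of two cycles.
\item[(iii)] The red points of $P_{\mathrm{cycle}}$ are the vertices of a simple polygon with no green point in its interior.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i), and take the red and the green cycle of Lemma~\ref{lem:nested}. Their union remains plane on $P_0$, and every $W^*$ is a green edge. Subdividing these edges at the new points gives a plane graph on $P_1$, and the second perturbation turns it into a solution. So (ii) holds.

Assume (ii). In $C_1\cup C_2$ the green terminals lie strictly to the left of all red points. By Lemma~\ref{lem:perturb}(b), they stay outside the convex hull of the red points under both perturbations. The green cycle thus has a point outside the red polygon and does not meet its boundary. It lies entirely outside, which gives (iii).

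Assume (iii), and triangulate the red polygon. Its sides and the chosen diagonals form a connected plane graph on the red points. Let $H$ be the same graph drawn on the red points of $P_0$. It is plane too, since $P_0$ is in general position and a crossing would survive the second perturbation.

Suppose that $H$ has an edge $pq$ such that $\bar p\bar q$ crosses a wall $W$. The ends of $W^*$ are anchored at the ends of $W$, so $pq$ crosses $W^*$ by Lemma~\ref{lem:perturb}(a). Let $\Delta$ be a triangle of the triangulation with side $pq$, again drawn on $P_0$. Near the crossing, $W^*$ enters the interior of $\Delta$. Hence $P_1$ has a green point in the interior of $\Delta$, and this remains true after the second perturbation. This contradicts (iii). So $H$ respects the walls, and Lemma~\ref{lem:confine} gives (i).
\end{proof}

The results announced in the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
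Membership in NP was noted in Section~\ref{sec:prelims}. Given an instance of \textsc{Planar Monotone 3-SAT}, we compute $\Gamma$, then $\rho$, the markers, $\delta$, $\eta$ and $w$ in this order, and finally $P_{\mathrm{tree}}$. Each step takes polynomial time. By Lemmas~\ref{lem:host} and~\ref{lem:trees}, a satisfiable formula yields a solution with three paths, and an unsatisfiable one yields an instance without a solution. The number of points is $n=\Theta(N)$, and scaling by the common denominator gives integer coordinates of absolute value $n^{O(1)}$.

For $k>3$ we add $k-3$ color classes of one point each, outside the convex hull and keeping general position. They can be chosen from a grid of polynomial size as in Lemma~\ref{lem:perturb}(c), and they do not change the answer.

By Fact~\ref{fact:sat}, a 3-CNF formula with $m$ clauses leads to $n=O(m^2)$ points. An algorithm with running time $2^{o(\sqrt n)}$ would thus solve 3-SAT in time $2^{o(m)}$. This contradicts the Exponential Time Hypothesis by the sparsification lemma~\cite{IPZ}.
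\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:supports}]
Both problems are clearly in NP. Take the color classes of an instance of \textsc{$k$-Colored Spanning Trees} as hyperedges. Every plane support contains a solution. Conversely, a solution is a plane forest. It is contained in a triangulation of the point set, and hence in a spanning tree of that triangulation. This tree is a plane support tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
For $k=2$ we combine Lemmas~\ref{lem:host} and~\ref{lem:cycles}. The set $P_{\mathrm{cycle}}$ is computed in polynomial time, and scaling gives the bound on the coordinates as before. For $k>2$ we add $k-2$ classes of three points each, keeping general position, such that their triangles are disjoint from each other and from the convex hull of $P_{\mathrm{cycle}}$.
\end{proof}

\section{Concluding Remarks}

Together with Tokunaga's theorem, our results determine the complexity of non-crossing monochromatic spanning trees and spanning cycles in general position for every fixed number of colors. Trees become NP-complete at three colors, and cycles at two. For spanning paths we obtain hardness from three colors on. Our reductions do not cover two paths in general position, since there is then neither a third color to separate nor an empty polygon to triangulate.

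Theorem~\ref{thm:trees} also shows that the minimum number of crossings among three monochromatic spanning trees has no polynomial-time multiplicative approximation unless $\mathrm P=\mathrm{NP}$, because it is hard to tell whether this number is zero. We do not know how well it can be approximated additively, as a single crossing already destroys the separation used in Lemma~\ref{lem:trees}. Finally, if the size of the color classes is bounded instead of their number, the case of at most four points per class~\cite{KKRSS} is not addressed by our results.

\end{document}
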